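\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\K}{\mathcal K}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Autz}{\mathrm{Aut}^\circ}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
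\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Reflection quotients of reductive group actions]{A Chevalley--Shephard--Todd theorem for reductive group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal complex variety with an action of a connected reductive group $G$. Let $\Gamma$ be a finite group of automorphisms of $X$ that normalizes $G$ and is generated by {\em reflections}, i.e.\ by elements fixing a divisor pointwise. The action of $G$ need not descend to $X/\Gamma$. We prove that $X/\Gamma$ nevertheless carries an action of a connected reductive group, of at least the same rank and with the same complexity. For complete varieties the assumption that $\Gamma$ normalizes $G$ is not needed in order to bound rank and complexity. In particular, every smooth quotient of a complete spherical variety by a finite group is spherical, and every smooth quotient of a wonderful variety by a finite group is a regular embedding.
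\end{abstract}

\maketitle

\section{Introduction}

A Levi subgroup of the connected automorphism group of a complete variety $X$ decides whether $X$ is toric, spherical, or a flag variety. These subgroups were determined by Demazure for smooth toric varieties and for flag varieties (see \cite{De70}, \cite{De77}). After work of Bien and Brion (see \cite{BB96}, \cite{Br07}), Pezzini determined them for all complete regular embeddings (see \cite{Pe15}).

A basic tool in this subject is Blanchard's lemma: the action of a connected group on $X$ descends along any proper surjective morphism $X\to Y$ of normal varieties with connected fibers. For finite morphisms this fails, since every projective variety is a finite cover of a projective space. Still, a smooth image of a very symmetric variety tends to be very symmetric. Lazarsfeld proved that smooth images of $\PP^n$ are projective spaces (see \cite{La84}). Hwang and Mok treated flag varieties of Picard number one (see \cite{HM99}), and Occhetta and Wi\'sniewski treated images of Picard number one of toric varieties (see \cite{OW02}). A local counterpart, that normal finite images of smooth varieties have quotient singularities, appears in the recent preprints \cite{FC26} and \cite{LS26}.

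For Galois covers the prototype is the theorem of Chevalley, Shephard and Todd: the quotient of a vector space by a finite reflection group is an affine space (see \cite{Ch55}, \cite{ST54}). Its multiplicative version says that the quotient of a torus by a group generated by reflections of its character lattice is toric (see \cite{Bo68}, \cite{Lo05}). This was extended to projective toric varieties by Crowley, Gong and Simpson in \cite{CGS24}, who answered a question of \cite{HMSS21} and generalized results of Blume \cite{Bl15}. In all these statements the group acting on the quotient is a new one, not induced by the group acting on the cover.

In this paper we show that this phenomenon occurs for every action of a connected reductive group. Let $G$ act faithfully on a normal variety $X$, and let $\Gamma$ be a finite group that normalizes $G$ and is generated by automorphisms fixing a divisor pointwise. Our main result, Theorem~\ref{thm:main}, produces a connected reductive group $G'$ acting faithfully on $X/\Gamma$ such that
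\[
c_{G'}(X/\Gamma)=c_G(X)\qquad\text{and}\qquad \rk G'\geq \rk G,
\]
where $c$ denotes the complexity. There is no assumption on the complexity, the Picard number or the completeness of $X$, and none on its singularities beyond normality.

Our approach rests on a classification of the ways in which a reflection can fail to commute with $G$. In Section~\ref{s:flag} we classify reflections of flag varieties. In Section~\ref{s:factors} we reduce to that case by horospherical contraction. We find that a semisimple normal subgroup moved by $\Gamma$ acts on $X$, generically and infinitesimally, as it does on one of four explicit families of cones (see Proposition~\ref{prop:model}). The reflection quotients of these cones are computed in Section~\ref{s:cones}.

The group $G'$ is then built in steps. Section~\ref{s:abelian} deals with reflections that move only the center of $G$. Here we adapt the argument with exponential invariants of \cite{Bo68}, \cite{Lo05} and \cite{CGS24}. Section~\ref{s:semisimple} deals with the other reflections, and replaces the simple factors they move by a torus. The two cases are combined in Section~\ref{s:general}.

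Finally, in Section~\ref{s:spherical} we apply the theorem to a Levi subgroup of the automorphism group of a complete variety. We obtain that every smooth quotient of a complete spherical variety by a finite group is spherical. This solves the spherical version of Lazarsfeld's problem for Galois covers, and more generally for compositions of Galois covers and morphisms with connected fibers (see Theorem~\ref{thm:towers}). We also show that smooth quotients of regular embeddings are regular embeddings, provided that the finite group stabilizes the open orbit (see Corollary~\ref{cor:regular}). We do not treat arbitrary finite morphisms.

\subsection*{Notations}
Varieties are irreducible and defined over $\CC$, and $G$ is a connected reductive group. We write $G\subseteq\Aut(X)$ for a faithful algebraic action. The commutator of $G$ is $(G,G)$, and $\rk G$ is the dimension of a maximal torus. The {\em simple factors} of $G$ are its minimal non-trivial connected semisimple normal subgroups. Lie algebras are denoted by gothic letters, and $\h_x$ is the isotropy subalgebra of a point $x$.

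Let $B\subseteq G$ be a Borel subgroup and $X$ a normal $G$-variety. The {\em complexity} $c_G(X)$ is the transcendence degree of $\CC(X)^B$, and $X$ is {\em spherical} if $c_G(X)=0$. A {\em color} is a $B$-stable prime divisor that is not $G$-stable. A spherical variety is {\em toroidal} if no color contains a $G$-orbit. We say that $X$ is {\em horospherical} if the stabilizer of a general point contains a maximal unipotent subgroup. For affine $X$ this is equivalent to $\CC[X]$ being graded by its isotypic components (see \cite{Po87}).

A {\em Galois cover} with group $\Gamma$ is a finite morphism $X\to X/\Gamma$ of normal varieties, where $\Gamma\subseteq\Aut(X)$ is finite.

\section{Reflections of $G$-varieties}\label{s:reflections}

\begin{definition}
A {\em reflection} of a normal variety $X$ is an automorphism $\gamma\neq\mathrm{id}_X$ of finite order that fixes some prime divisor pointwise. Such a divisor is a {\em mirror} of $\gamma$.

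If a finite group $\Gamma\subseteq\Aut(X)$ normalizes $G\subseteq\Aut(X)$, we denote by $G_\Gamma$ the product of the simple factors of $G$ centralized by $\Gamma$.
\end{definition}

The group $G_\Gamma$ acts naturally on $X/\Gamma$. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $f\colon X\to Y$ be a Galois cover whose group $\Gamma$ is generated by reflections and normalizes a connected reductive group $G\subseteq\Aut(X)$. Then there exists a connected reductive group $G'\subseteq\Aut(Y)$ with the following properties.
\begin{enumerate}
\item\label{m:numbers} We have $c_{G'}(Y)=c_G(X)$ and $\rk G'\geq\rk G$.
\item\label{m:derived} The commutator $(G',G')$ is the image of $G_\Gamma$.
\item\label{m:stable} The image under $f$ of any $G$-stable closed subset is $G'$-stable.
\item\label{m:colors} Choose Borel subgroups of $G$ and $G'$ that induce the same Borel subgroup of $G_\Gamma$. Then each irreducible component of the inverse image of a color of $Y$ is a color of $X$, and is stable under the simple factors of $G$ not contained in $G_\Gamma$.
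\item\label{m:center} Any central subtorus of $G$ centralized by $\Gamma$ acts on $Y$ through the center of $G'$.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{s:general}.

\begin{example}
Let $X\subset\PP(V)$ be a smooth quadric of positive dimension, $G$ the image of $\SO(V)$, and $\Gamma$ the image of a non-trivial finite group generated by orthogonal reflections. Then $Y$ is a weighted projective space. Similarly, the symmetric group $\mathfrak S_k$ acts on $(\PP^1)^k$ as a reflection group normalizing $\PGL(2)^k$, and the quotient is $\PP^k$. In both cases (with $k\geq2$) the group $G_\Gamma$ is trivial, and $G'$ is a torus with an open orbit.
\end{example}

We will use repeatedly that a reductive group acting faithfully on a variety acts faithfully on the tangent space at any fixed point. In particular, let $x$ be a general point of a mirror $D$ of $\gamma$. Then $\gamma$ acts on $\mathrm T_xX$ as a linear reflection with fixed hyperplane $\mathrm T_xD$.

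\begin{lemma}\label{lemma:mirror}
Let $\gamma$ be a reflection with mirror $D$, and let $H\subseteq\Aut(X)$ be a connected reductive group that is normalized but not centralized by $\gamma$. Let $\m\subseteq\h$ be the sum of the eigenspaces of $\gamma$ with eigenvalue different from $1$. Then $D$ is not $H$-stable, so $HD$ is dense in $X$. Moreover $\m\cap\h_x$ is a hyperplane of $\m$ for general $x\in D$.
\end{lemma}
\begin{proof}
For general $x\in D$ the map $\h\to\mathrm T_xX$ is $\gamma$-equivariant. It sends $\h^\gamma$ into $\mathrm T_xD$, and $\m$ into the complementary eigenline. So $\m\cap\h_x$ has codimension at most one in $\m$, and it is equal to $\m$ if and only if $D$ is $H$-stable.

Suppose that $D$ is $H$-stable, and let $K$ be the kernel of the action of $H$ on $D$. Then $\m\subseteq\mathfrak k$. The group generated by $K$ and $\gamma$ is reductive, and acts faithfully on $\mathrm T_xX$ and trivially on $\mathrm T_xD$. Hence it is abelian. It follows that $\m=0$, a contradiction.
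\end{proof}

\section{Reflections of flag varieties}\label{s:flag}

\begin{proposition}\label{prop:flag}
Let $G$ be semisimple, acting with finite kernel on $F=G/P$, and let $\gamma$ be a reflection of $F$ normalizing the image of $G$. Then there is a connected normal subgroup $H\subseteq G$ such that $\gamma$ acts trivially on the factors of $F$ corresponding to the simple factors not in $H$, and such that one of the following holds for the factor $F_H$ corresponding to $H$.
\begin{enumerate}
\item[(a)] We have $\h=\mathfrak{sl}(V)$ and $F_H=\PP(V)$, with $\dim V\geq2$.
\item[(b)] We have $\h=\mathfrak{so}(V)$ with $\dim V\geq4$, the variety $F_H$ is the quadric in $\PP(V)$, and $\gamma$ acts on it as an orthogonal reflection of $V$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $G$ is adjoint and that $P$ is the stabilizer of a point of a mirror. By \cite[Theorem 7.5]{St68} there are a $\gamma$-stable Borel subgroup $B\subseteq P$ and a $\gamma$-stable maximal torus $T\subseteq B$. Let $L\supseteq T$ be the Levi subgroup of $P$. The Lie algebra $\n$ of the unipotent radical of $P$ is the cotangent space of $F$ at the base point, so $\gamma-1$ has rank one on $\n$.

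Decompose $\n=\bigoplus\n_i$ according to the simple factors of $G$. If $\gamma$ is the identity on $\n_i$, then it is the identity on the corresponding factor of $F$. If $\gamma$ moves some summand, then it exchanges two summands of dimension one and is the identity on the others. In that case $F_H=\PP^1\times\PP^1$ is a quadric surface and $\gamma$ exchanges its two rulings.

Otherwise $\gamma$ is non-trivial on exactly one summand, and we may assume that $G=H$ is simple. Write $\n=\n^\gamma\oplus\CC e$ with $e$ an eigenvector. Then $[\n^\gamma,e]\subseteq\CC e$, hence $[\n^\gamma,e]=0$ because $\n$ is nilpotent. So $e$ is central in $\n$, and $e\notin[\n,\n]$ since $[\n,\n]\subseteq\n^\gamma$. The center of $\n$ is a simple $L$-module, because its highest weight vectors are highest weight vectors of $\mathfrak g$. Therefore it meets $[\n,\n]$ trivially, which forces $\n$ to be abelian.

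We now use the list of parabolic subgroups with abelian unipotent radical (see \cite{RRS92}). Suppose that $\gamma$ induces a non-trivial automorphism of the Dynkin diagram. It fixes the node defining $P$, so $F$ is an even-dimensional quadric or the Grassmannian of $k$-planes in $\CC^{2k}$ with $k\geq2$. In the second case $\gamma$ permutes the root spaces of $\n$ as transposition permutes the entries of a $k\times k$ matrix. Hence $k=2$, and $F$ is again a quadric.

Suppose instead that $\gamma\in T$. Then $e$ is a root vector, say for the root $\beta$. Denote by $x_\delta$ the coordinates on $\n$ dual to the root vectors; all of them are $\gamma$-invariant except $x_\beta$. Let $E\subseteq\n$ be the cone of highest weight vectors for $L$. It contains all long root vectors of $\n$. If $E=\n$, then we are in case (a).

If $E\neq\n$, then $\PP(E)$ is smooth and not linear, so it is not a cone with vertex $[e]$. Its ideal is generated by quadrics, hence it contains a quadratic $T$-eigenvector involving $x_\beta$. No such quadric is divisible by $x_\beta$, since $E$ is irreducible and spans $\n$. So each such quadric contains a $\gamma$-invariant monomial, and then all its monomials are $\gamma$-invariant. Thus $x_\beta$ occurs in it only through $x_\beta^2$. In particular $e\notin E$, and $\beta$ is a short root. By the list, $F$ is an odd-dimensional quadric or the Lagrangian Grassmannian of $\CC^{2k}$ with $k\geq3$. The latter is impossible: there $E$ consists of the symmetric matrices of rank at most one, $x_\beta$ is an off-diagonal entry, say $x_{12}$, and $x_{12}x_{33}-x_{13}x_{23}$ vanishes on $E$.

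It remains to identify $\gamma$ when $F_H\subset\PP(V)$ is a quadric. It is induced by an orthogonal transformation. The mirror is not a linear space: this is automatic if $\dim V\geq5$, and holds for $\dim V=4$ because the rulings are exchanged. So the mirror spans a hyperplane, on which the transformation is a scalar. Up to sign, the transformation is an orthogonal reflection.
\end{proof}

\section{Simple factors moved by reflections}\label{s:factors}

In this section $X=\Spec R$ is a normal affine variety and $G\subseteq\Aut(X)$.

\begin{lemma}\label{lemma:contraction}
Let $\gamma$ be a reflection of $X$ that normalizes $G$ and does not centralize $(G,G)$. Then $\gamma$ centralizes all simple factors outside a $\gamma$-stable connected normal subgroup $H$, for which one of the following holds.
\begin{enumerate}
\item[(a)] We have $\h=\mathfrak{sl}(V)$, and all simple $H$-submodules of $R$ are symmetric powers of $V^*$.
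\item[(b)] We have $\h=\mathfrak{so}(V)$ with $\dim V\geq4$, and $\gamma$ acts on $\h$ as conjugation by an orthogonal reflection. All simple $H$-submodules of $R$ are spaces of harmonic polynomials on $V$. For general $x\in X$ there is a non-zero $v\in V$ such that $\h_x=\h_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_jR$ be the sum of the simple $G$-submodules of $R$ whose highest weight has value at most $j$ on the sum of the positive coroots. This is a $\gamma$-stable filtration of the algebra $R$. By \cite{Po87} its Rees algebra is finitely generated, and $X_0=\Spec\gr R$ is a normal horospherical variety of the same dimension as $X$. The group generated by $G$ and $\gamma$ acts faithfully on $X_0$, because $\gr R$ and $R$ are isomorphic as modules over it.

Let $D$ be a mirror of $\gamma$, and give $\CC[D]$ the quotient filtration. Its Rees algebra is a domain of dimension $\dim D+1$, and $\gr\CC[D]\neq0$ is a quotient of it by one non-zero element. So $\Spec\gr\CC[D]$ is a closed subset of $X_0$ of codimension one, and $\gamma$ fixes it pointwise. Hence $\gamma$ is a reflection of $X_0$; let $D_0$ be a mirror.

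Choose a $\gamma$-stable Borel subgroup $B$. Choose a $B$-eigenvector $h\in\gr R$ whose weight is positive on every simple coroot on which some highest weight of $R$ is positive. Replacing $h$ by the product of its translates under the powers of $\gamma$, we may assume that $\gamma h=h$. Since $X_0$ is horospherical, the $G$-module generated by $h$ defines a rational map $\pi$ from $X_0$ onto a flag variety $F$, and $(G,G)$ acts on $F$ with finite kernel. The map $\pi$ is equivariant for $G$ and $\gamma$.

By Lemma~\ref{lemma:mirror} the divisor $D_0$ meets the domain of $\pi$. The fibers of $\pi$ all have the same dimension, so $\pi(D_0)$ has codimension at most one in $F$. Since $\gamma$ does not centralize $(G,G)$, it is a reflection of $F$. Proposition~\ref{prop:flag} now provides $H$. In its case (a), the claim on the submodules of $R$ follows from the choice of $h$.

Consider case (b). Identify $\h$ with $\bigwedge^2V$, and let $a$ be a $(-1)$-eigenvector of the orthogonal reflection. Then $\m=a\wedge a^\perp$. For general $x\in D$, Lemma~\ref{lemma:mirror} shows that $\h_x$ contains $a\wedge(a^\perp\cap v^\perp)$ for some non-zero $v\in a^\perp$. For $b,c\in a^\perp$ the bracket of $a\wedge b$ and $a\wedge c$ is a non-zero multiple of $b\wedge c$. Therefore
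\[
\h_x\supseteq\textstyle\bigwedge^2(v^\perp)=\h_v.
\]
The simple $\h$-modules having a non-zero $\h_v$-invariant are the spaces of harmonic polynomials. Since $HD$ is dense, only these occur in $R$.

Finally, $x$ is not fixed by $H$, so $Hx$ maps onto the orbit of a non-zero vector in a space of harmonic polynomials of positive degree. Such an orbit has dimension at least that of the cone of highest weight vectors, which is $\dim V-1=\dim\h/\h_v$. Hence $\h_x=\h_v$. The same holds for a general point of $X$, since $HD$ is dense.
\end{proof}

\begin{definition}\label{def:model}
A {\em model cone} for a semisimple Lie algebra $\h$ is one of the following cones $\K$ in a simple $\h$-module $V$.
\begin{enumerate}
\item[(I)] $\h=\mathfrak{sl}(V)$ with $\dim V\geq3$, and $\K=V$.
\item[(II)] $\h=\mathfrak{so}(V)$ with $\dim V\geq5$, and $\K$ is the cone of isotropic vectors.
\item[(III)] $\h=\mathfrak{sl}(2)^k$ with $k\geq1$, and $\K$ is the cone of decomposable tensors in $V=(\CC^2)^{\otimes k}$.
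\item[(IV)] $\h=\mathfrak{so}(V)$ with $\dim V\geq3$, and $\K=V$.
\end{enumerate}
In types (II) and (IV) we denote by $q$ the invariant quadratic form. A vector $v\in\K$ is {\em regular} if it is non-zero and, in type (IV), not isotropic.
\end{definition}

The lines spanned by regular vectors form a single orbit in $\PP(\K)$. If $v$ is regular, then its orbit is spherical, and $\CC v$ is the space of all vectors of $V$ annihilated by $\h_v$.

\begin{proposition}\label{prop:model}
Let $\Gamma\subseteq\Aut(X)$ be a finite group generated by reflections and normalizing $G$. Let $H$ be the product of a $\Gamma$-orbit of simple factors of $G$, and suppose that $\Gamma$ does not centralize $H$. Then there is a model cone $\K$ for $\h$ such that, for general $x\in X$, we have $\h_x=\h_v$ with $v\in\K$ regular. Moreover, all highest weights of the $H$-module $R$ are multiples of that of $V^*$.
\end{proposition}
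\begin{proof}
We begin with an observation. Suppose that $X$ is horospherical under $H$ and that the statement on highest weights holds. Embed $X$ in an $H$-module dual to a submodule of $R$. A general point $x$ is a non-invariant sum of highest weight vectors for some Borel subgroup, with weights that are multiples of the highest weight of $V$. Hence $\h_x=\h_v$ for a highest weight vector $v\in V$.

By Lemma~\ref{lemma:contraction}, a reflection either stabilizes each simple factor, or exchanges two factors of type $\mathsf A_1$ and centralizes the others. So $H$ is simple or $\h=\mathfrak{sl}(2)^k$. Some reflection in $\Gamma$ does not centralize $H$.

Suppose that $H$ is simple of rank at least two, and apply Lemma~\ref{lemma:contraction} to such a reflection. In case (a), the only symmetric power of $V^*$ contained in $S^dV^*\otimes S^eV^*$ is $S^{d+e}V^*$. So $X$ is horospherical, and we obtain type (I). In case (b) we obtain type (II) or (IV), according to whether $v$ is isotropic for general $x$.

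Suppose that $\h=\mathfrak{sl}(2)$. For general $x$ the algebra $\h_x$ is non-zero by Lemma~\ref{lemma:mirror}. It has dimension one, since $Hx$ is quasi-affine and not a point. If it is spanned by a nilpotent element we obtain type (III) with $k=1$. Otherwise it is a Cartan subalgebra, and we obtain type (IV) with $\dim V=3$.

Finally, suppose that $\h=\mathfrak{sl}(2)^k$ with $k\geq2$. The pairs $\{i,j\}$ exchanged by reflections in $\Gamma$ are the edges of a connected graph on $\{1,\ldots,k\}$. Case (b) of Lemma~\ref{lemma:contraction} applies to the product $H_{ij}$ of the two factors of each such pair. Hence all highest weights of $R$ have the form $(d,\ldots,d)$. If $k=2$ we obtain type (III) or (IV).

Let $k\geq3$, and suppose that the vector $v$ attached to some $H_{ij}$ is not isotropic for general $x$. Then the general stabilizer in $H_{ij}$ is reductive and has finite index in its normalizer. By \cite{Lu75} the general $H_{ij}$-orbits are closed, so they are fibers of $X\to\Spec R^{H_{ij}}$. The form of the highest weights gives $R^{H_{ij}}=R^H$. Therefore the other factors of $H$ stabilize these orbits. They act on them by $H_{ij}$-equivariant automorphisms, hence trivially, which is absurd. So $\h_x$ contains a non-zero nilpotent element of each factor. Thus $X$ is horospherical under $H$, and we obtain type (III).
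\end{proof}

\begin{remark}\label{rem:types}
In particular, $\Gamma$ centralizes all simple factors of type $\mathsf C_n$ with $n\geq3$, and all those of exceptional type.
\end{remark}

\section{Invariants of model cones}\label{s:cones}

Let $\K\subseteq V$ be a model cone and $A=\bigoplus_{d\geq0}A_d$ its coordinate ring. We call $s\in\GL(V)$ a {\em model reflection} if it normalizes $\h$, stabilizes $\K$, and is a reflection of $\K$.

In type (I) these are the linear reflections. In types (II) and (IV) a model reflection multiplies $q$ by a scalar and fixes a hyperplane pointwise, so it is an orthogonal reflection. In type (III), Proposition~\ref{prop:flag} applied to $(\PP^1)^k$ shows that there are two kinds. The first is a linear reflection of one tensor factor. The second is a {\em swap} $\tau_{ij}(g)$ with $g\in\GL(2)$, which replaces the factors $(x_i,x_j)$ of a decomposable tensor by $(g^{-1}x_j,gx_i)$. A swap depends only on the class of $g$ in $\PGL(2)$.

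We say that a graded algebra is {\em toric} if it is the coordinate ring of an affine toric variety, graded by a one-parameter subgroup of its torus.

\begin{proposition}\label{prop:invariants}
Let $W\neq\{1\}$ be a finite group generated by model reflections. In type (III) assume that it permutes the $k$ factors transitively. Then there is a toric graded subalgebra $A'\subseteq A^W$ such that:
\begin{enumerate}
\item in types (I), (II) and (III) we have $A^W=A'$;
\item in type (IV) we have $A^W=\CC[q]\otimes A'$.
\end{enumerate}
In all cases $\dim A'\geq\rk\h+1$.
\end{proposition}
\begin{proof}
Type (I), and type (III) with $k=1$, are covered by the Chevalley--Shephard--Todd theorem. In types (II) and (IV) the algebra $\CC[V]^W$ is polynomial. The form $q$ is not a polynomial in the linear invariants, because $V^W\neq V$. So $\CC[V]^W=\CC[q,p_2,\ldots,p_n]$ with $n=\dim V$ and all $p_i$ homogeneous, and we take $A'=\CC[p_2,\ldots,p_n]$.

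In type (III) with $k=2$ the cone $\K$ is a quadric, and the swaps are orthogonal reflections. Those in $W$ generate a non-trivial normal subgroup $W_0$, and $A^{W_0}$ is a graded polynomial algebra by the previous argument. The group $W/W_0$ acts linearly on a suitable graded space of generators, and is generated by reflections. Hence $A^W$ is polynomial.

Consider type (III) with $k\geq3$. The pairs exchanged by swaps in $W$ form a connected graph. Changing bases in the factors along a spanning tree, we may assume that $W$ contains $\mathfrak S_k$. Then the set
\[
\Delta=\{g\in\PGL(2)\mid\tau_{ij}(g)\in W\}
\]
does not depend on the ordered pair $(i,j)$. It is a finite group, because
\[
\tau_{23}(h)\,\tau_{12}(g)\,\tau_{23}(h)=\tau_{13}(hg).
\]
If $W$ contains a linear reflection $\theta$ of the $j$-th factor, then it contains $\theta\tau_{ij}(1)\theta^{-1}=\tau_{ij}(\theta)$. So the class of $\theta$ lies in $\Delta$.

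Let $p,p'$ be binary forms of degree $|\Delta|$ defining the quotient map $\PP^1\to\PP^1/\Delta\cong\PP^1$. Identify $\CC^{k+1}$ with the space of forms of degree $k$ in variables $y,z$, and define the finite homogeneous morphism
\[
\psi\colon\K\to\CC^{k+1},\qquad x_1\otimes\cdots\otimes x_k\mapsto\prod_{i=1}^k\bigl(p(x_i)y+p'(x_i)z\bigr).
\]
A matrix whose class lies in $\Delta$ multiplies $p$ and $p'$ by the same scalar, and this scalar is $1$ if the matrix fixes a non-zero vector. Hence $\psi$ is $W$-invariant.

The map $\PP^1\to\PP^1/\Delta$ has at most three branch points. Each of them determines a linear form in $y,z$, hence the hyperplane of its multiples in $\CC^{k+1}$. These hyperplanes are linearly independent, so we may assume that they are coordinate hyperplanes. Away from them, the ramification divisors of $\psi$ are the loci $[x_j]=g[x_i]$ with $g\in\Delta$, and the ramification index is $2$. Each of these loci is a mirror of $\tau_{ij}(g)\in W$.

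Therefore $\K/W\to\CC^{k+1}$ is unramified in codimension one over $\GG_m^{k+1}$, and by purity it is \'etale there. A connected finite \'etale cover of a torus is a torus, and its action on itself extends to the normalization $\K/W$ of $\CC^{k+1}$ in it. The grading of $A^W$ lifts a one-parameter subgroup of $\GG_m^{k+1}$. Hence $A^W$ is toric.

The number $\dim A'-1$ is $n-1$ in type (I), $k$ in type (III), and $n-2\geq\lfloor n/2\rfloor$ in types (II) and (IV). This gives the last assertion.
\end{proof}

\section{Abelian case}\label{s:abelian}

In this section and the next, $X=\Spec R$ is affine and $G$, $\Gamma$ are as in Theorem~\ref{thm:main}.

\begin{definition}
Let $N$ be a normal subgroup of $\Gamma$. A connected reductive group $G_1\subseteq\Aut(X/N)$ is {\em adapted to $N$} if it is normalized by $\Gamma/N$ and satisfies properties (\ref{m:numbers})--(\ref{m:center}) of Theorem~\ref{thm:main} for the cover $X\to X/N$.
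\end{definition}

Let $C$ be the connected center of $G$, let $\Lambda$ be its character group, and write $R=\bigoplus_{\lambda\in\Lambda}R_\lambda$.

\begin{proposition}\label{prop:abelian}
Suppose that $\Gamma$ centralizes $(G,G)$ and acts faithfully on $C$. Then $\Gamma$ is a reflection group of $\Lambda\otimes\QQ$. If $\Lambda^+$ is the intersection of $\Lambda$ with a closed chamber, there is a $(G,G)$-equivariant isomorphism of algebras
\[
R^+=\bigoplus_{\lambda\in\Lambda^+}R_\lambda\;\longrightarrow\;R^\Gamma.
\]
The action of $G$ on $X/\Gamma$ obtained from its action on $R^+$ is adapted to $\Gamma$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:mirror}, a mirror of a reflection $\gamma\in\Gamma$ meets the open set where $C$ acts freely. The same lemma then gives $\dim\m=1$, so $\gamma$ is a reflection of $\Lambda\otimes\QQ$. In a finite real reflection group every reflection is conjugate to a member of any generating set of reflections. So the simple reflections $s_1,\ldots,s_l$ of the chamber are reflections of $X$. Write
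\[
s_i\lambda=\lambda-\langle\alpha_i^\vee,\lambda\rangle\alpha_i,
\]
where $\alpha_i^\vee\colon\Lambda\to\ZZ$ is surjective and non-negative on $\Lambda^+$, and $\alpha_i\in\Lambda$. The $\alpha_i$ are the simple roots of a root system with Weyl group $\Gamma$.

Let $D_i$ be a mirror of $s_i$. Since $CD_i$ is dense, a $C$-eigenvector in $\CC(X)$ has neither a zero nor a pole along $D_i$, and is determined by its weight and its restriction to $D_i$. If $h$ is an eigenvector of weight $\lambda$, then $s_ih/h$ has weight $-\langle\alpha_i^\vee,\lambda\rangle\alpha_i$ and restricts to $1$. So there is a unique eigenvector $t_i$ of weight $-\alpha_i$ such that
\[
s_ih=t_i^{\langle\alpha_i^\vee,\lambda\rangle}h
\]
for all $\lambda$ and all such $h$. By uniqueness, $t_i$ is $(G,G)$-invariant. For $\beta=\sum n_i\alpha_i$ set $t^\beta=\prod t_i^{n_i}$. Induction on the length of $w\in\Gamma$ gives
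\begin{equation}\label{eqn:w}
wh=t^{\lambda-w\lambda}h.
\end{equation}

Let $I$ be either $R$ or a radical ideal stable under $G$ and $\Gamma$. By (\ref{eqn:w}) we have
\[
I^\Gamma=\bigoplus_{\lambda\in\Lambda^+}I_\lambda\,m_\lambda,\qquad\text{where}\quad m_\lambda=\sum_{\nu\in\Gamma\lambda}t^{\lambda-\nu}.
\]
Let $h\in I_\lambda$, and let $\nu$ be a point of the convex hull of $\Gamma\lambda$ that is congruent to $\lambda$ modulo the root lattice. By (\ref{eqn:w}), a positive power of $t^{\lambda-\nu}h$ is a product of elements $wh$. Since $R$ is normal and $I$ is radical, we obtain
\begin{equation}\label{eqn:hull}
t^{\lambda-\nu}I_\lambda\subseteq I_\nu.
\end{equation}

Let $\omega_1,\ldots,\omega_l\in\Lambda\otimes\QQ$ be the fundamental weights, and define $m_{\omega_i}$ by the same formula as $m_\lambda$. For $\lambda\in\Lambda^+$ we have
\[
u_\lambda:=\prod_i m_{\omega_i}^{\langle\alpha_i^\vee,\lambda\rangle}=m_\lambda+\sum_{\nu}c_{\lambda\nu}\,t^{\lambda-\nu}m_\nu,
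\]
where $c_{\lambda\nu}\in\ZZ$ and $\nu$ runs over the finitely many elements of $\Lambda^+$ smaller than $\lambda$ in the dominance order (see \cite[Ch.~VI, \S3]{Bo68}). Define an algebra homomorphism $R^+\to\CC(X)$ by sending $h\in R_\lambda$ to $hu_\lambda$. By (\ref{eqn:hull}) and triangularity, it maps $I\cap R^+$ bijectively onto $I^\Gamma$.

For $I=R$ this is the required isomorphism. It is $(G,G)$-equivariant because the $t_i$ are invariant, which gives property (\ref{m:derived}). For a $G$-stable closed subset $Z$, the ideal of $\Gamma Z$ gives property (\ref{m:stable}). The $\alpha_i$ are trivial on any subtorus of $C$ centralized by $\Gamma$, which gives property (\ref{m:center}).

The weights of $R$ form a $\Gamma$-stable monoid that generates $\Lambda$, so one of them is strictly dominant. Hence $R^+$ and $R$ have the same field of fractions. So $G$ acts faithfully on $R^+$, and property (\ref{m:numbers}) holds.

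Finally, a color of $X/\Gamma$ lies in the zero set of some $hu_\lambda$, where $h\in R_\lambda$ is a $B$-eigenvector. A component $D$ of its inverse image is not $(G,G)$-stable, so $u_\lambda$ has neither a zero nor a pole along $D$. Then $h$ vanishes on $D$, and $D$ is a color. This is property (\ref{m:colors}).
\end{proof}

\begin{example}
Let $X=\GL(2)$, with $G$ the group generated by left and right translations. The involution $g\mapsto g/\det g$ normalizes $G$ and has mirror $\SL(2)$. Here $R^+$ is spanned by the homogeneous functions of non-negative degree, and the isomorphism multiplies a function of degree $d$ by $(1+\det^{-1})^d$. The quotient is the total space of a line bundle over $\PGL(2)$, and is a spherical embedding of $\GL(2)$ with two orbits.
\end{example}

\section{Semisimple case}\label{s:semisimple}

Let $H$ be the product of a $\Gamma$-orbit of simple factors of $G$, and suppose that $\Gamma$ does not centralize $H$. Let $G_0$ be the connected centralizer of $H$ in $G$, so that $G=HG_0$. Let $N$ be the subgroup generated by the reflections in $\Gamma$ that do not centralize $H$. It is normal in $\Gamma$ and not trivial.

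\begin{proposition}\label{prop:semisimple}
The group $N$ centralizes $G_0$. There is a torus $T'$ acting on $X/N$ and commuting with $G_0$, such that the image of $G_0\times T'$ in $\Aut(X/N)$ is adapted to $N$.
\end{proposition}

The proof is given after two lemmas. Let $\K\subseteq V$ be the model cone of Proposition~\ref{prop:model}, with coordinate ring $A$. We replace $H$ by its universal cover, so that it acts on $V$.

Let $X^\circ$ be the interior of the set of points $x$ such that $\h_x=\h_v$ for some regular $v\in\K$. It is stable under $G$ and $\Gamma$, so it meets every prime divisor that is not $G$-stable. Sending $x$ to the line of $V$ annihilated by $\h_x$ defines an $H$-equivariant morphism $\varphi$ from $X^\circ$ onto the open orbit of $\PP(\K)$. We set
\[
\widetilde X=\{(x,v)\in X^\circ\times V\mid 0\neq v\in\varphi(x)\}.
\]
Both $R$ and $A$ are subalgebras of $\CC[\widetilde X]$. Any automorphism of $X$ that centralizes $H$ acts on $\widetilde X$ through the first coordinate, and so acts trivially on $A$.

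Let $I$ be either $R$ or an $H$-stable radical ideal. We denote by $M_d(I)$ the space of all $\mu\in\CC(\widetilde X)^H$ such that $A_d\,\mu\subseteq I$, and we set $M_d=M_d(R)$. The elements of $M_d$ are homogeneous of degree $-d$ in $v$, and $M_dM_e\subseteq M_{d+e}$.

\begin{lemma}\label{lemma:presentation}
Let $\ell\in A_1$ be a highest weight vector. The highest weight vectors of the $H$-module $I$ are the elements $\ell^d\mu$ with $d\geq0$ and $0\neq\mu\in M_d(I)$. In particular
\[
I=\sum_{d\geq0}A_d\,M_d(I).
\]
\end{lemma}
\begin{proof}
Let $h\in I$ be a highest weight vector. By Proposition~\ref{prop:model} it has the same weight as $\ell^d$ for some $d$. The function $\mu=h/\ell^d$ is invariant under a Borel subgroup of $H$. All $H$-orbits of $\widetilde X$ are spherical, so $\mu$ is $H$-invariant.

It remains to show that $A_d\mu\subseteq I$, and we may assume that $d>0$. The space $A_d$ is spanned by products $\ell_1\cdots\ell_d$ of $H$-translates of $\ell$. The function $\ell_1\cdots\ell_d\,\mu$ has degree zero in $v$, so it lies in $\CC(X)$. Its $d$-th power is the product of the elements $\ell_i^d\mu$, which are translates of $h$. Since $R$ is normal and $I$ is radical, $\ell_1\cdots\ell_d\,\mu\in I$.
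\end{proof}

\begin{lemma}\label{lemma:lift}
There are a finite group $W\subset\GL(V)$ generated by model reflections and a surjective homomorphism $W\to N$, such that the resulting action of $W$ on $R$ is given by $w(a\mu)=w(a)\mu$ for $a\in A_d$ and $\mu\in M_d$.
\end{lemma}
\begin{proof}
Let $\gamma\in\Gamma$ be a reflection that does not centralize $H$, and let $D$ be a mirror. The automorphism of $\h$ induced by $\gamma$ permutes the highest weights of $R$, so it preserves the isomorphism class of $V$. Hence it is conjugation by some $s\in\GL(V)$, unique up to a scalar. This element stabilizes $\K$, and $\varphi\circ\gamma=s\circ\varphi$.

By Lemma~\ref{lemma:mirror} the mirror $D$ meets $X^\circ$. The fibers of $\varphi$ all have the same dimension, so $\varphi(D\cap X^\circ)$ has codimension at most one in $\PP(\K)$. It is fixed pointwise by $s$, which is not a scalar, so its codimension is one. We rescale $s$ so that it fixes the cone over this set pointwise. Then $s$ is a model reflection.

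The pair $(\gamma,s)$ is an automorphism of $\widetilde X$ that normalizes $H$ and fixes pointwise the inverse image $\widetilde D$ of $D$. Since $H\widetilde D$ is dense, an element of $\CC(\widetilde X)^H$ is defined generically on $\widetilde D$ and is determined by its restriction. So $(\gamma,s)$ acts trivially on $\CC(\widetilde X)^H$.

Choose one such pair for each $\gamma$, and let $W$ be the group they generate. It surjects onto $N$, and by Lemma~\ref{lemma:presentation} it embeds in $\GL(V)$. Its image in $\PGL(V)$ is finite, and so is its image under the determinant. Hence $W$ is finite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:semisimple}]
The group $G_0$ acts trivially on $A$ and stabilizes each $M_d$. By the two lemmas it commutes with $N$. In type (III) the group $W$ is transitive on the $k$ factors, because $\Gamma$ is. Let $A'\subseteq A^W$ be as in Proposition~\ref{prop:invariants}. We claim that, for each $I$ as above, multiplication induces an isomorphism
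\begin{equation}\label{eqn:quotient}
\bigoplus_{d\geq0}A'_d\otimes M_d(I)\;\cong\;I\cap R^N.
\end{equation}

Averaging over $W$ gives $I\cap R^N=\sum A_d^W\,M_d(I)$. This proves surjectivity, where in type (IV) we also use that $qM_d(I)\subseteq M_{d-2}(I)$ for $d\geq2$.

In types (I), (II) and (III) the $H$-modules $A_d$ are simple and pairwise non-isomorphic, and injectivity follows. In type (IV) the module $A_d$ is the direct sum of $qA_{d-2}$ and the space $\mathcal H_d$ of harmonic polynomials. The projection $A'_d\to\mathcal H_d$ is injective, and $\mathcal H_d$ occurs neither in $qA_{d-2}$ nor in $A_e$ for $e<d$. So an element of the left hand side whose top degree is $d$ has a non-zero component in $\mathcal H_d\otimes M_d\subseteq R$. The claim is proved.

For $I=R$ the map (\ref{eqn:quotient}) is an isomorphism of algebras. Let $T'$ be the torus of $A'$, acting on $R^N$ through the first tensor factors. It commutes with $G_0$, and with the reflections in $\Gamma$ that centralize $H$, because these act through the second factors. These reflections generate $\Gamma/N$ and normalize $G_0$. Hence the image $G_1$ of $G_0\times T'$ is normalized by $\Gamma/N$.

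We have $G_N=(G_0,G_0)$, so properties (\ref{m:derived}) and (\ref{m:center}) are clear. Property (\ref{m:stable}) follows from (\ref{eqn:quotient}).

The group $G_0$ acts on $X/N$ with finite kernel. If $(g,t)\in G_0\times T'$ acts trivially, then $t$ is a scalar on $A'_d$ whenever $M_d\neq0$. This applies to all multiples of some $d>0$, so $t$ acts trivially on $\Proj A'$. Therefore the kernel of $G_0\times T'\to G_1$ has dimension at most one, and
\[
\rk G_1\geq\rk G_0+\dim A'-1\geq\rk G_0+\rk H=\rk G.
\]

Let $B_H\subseteq H$ and $B_0\subseteq G_0$ be Borel subgroups. On an affine variety, a rational invariant of a connected solvable group is a quotient of two regular eigenvectors of the same weight. The weight spaces of $T'$ in $A'$ have dimension one. So (\ref{eqn:quotient}) and Lemma~\ref{lemma:presentation} give
\[
\CC(X/N)^{T'}=\{\mu/\mu'\mid d\geq0,\ \mu,\mu'\in M_d,\ \mu'\neq0\}=\CC(X)^{B_H}.
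\]
Taking $B_0$-invariants we obtain $c_{G_1}(X/N)=c_G(X)$. This proves property (\ref{m:numbers}).

Finally, a color of $X/N$ lies in the zero set of some $a\mu$, where $a\in A'_d$ and $\mu\in M_d$ is a $B_0$-eigenvector. A component $D$ of its inverse image in $X$ is not $G_0$-stable. So it meets $X^\circ$, and the $G_0$-invariant function $a$ does not vanish identically on its inverse image $\widetilde D\subset\widetilde X$. Hence $\mu$ vanishes on $\widetilde D$, and $D$ is stable under $H$ and $B_0$. This is property (\ref{m:colors}).
\end{proof}

\section{General case}\label{s:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $X$ is affine. We argue by induction on the order of $\Gamma$, and we may assume that $\Gamma$ is not trivial. It is enough to find a non-trivial normal subgroup $N$ and a group $G_1$ adapted to $N$. Indeed, $\Gamma/N$ is generated by reflections of $X/N$, so the theorem holds for $G_1$ and $X/N\to Y$. Properties (\ref{m:numbers})--(\ref{m:center}) for the two covers then imply the same properties for their composition.

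If the centralizer $N$ of $G$ in $\Gamma$ is not trivial, then the image of $G$ in $\Aut(X/N)$ is adapted to $N$. If $\Gamma$ does not centralize $(G,G)$, we apply Proposition~\ref{prop:semisimple}. In the remaining case we apply Proposition~\ref{prop:abelian}.

Suppose next that $X$ is projective. Choose an ample line bundle $\mathcal L$ linearized for the group $G\Gamma$, and set $R=\bigoplus_{j\geq0}H^0(X,\mathcal L^j)$. This is a normal domain with a faithful action of $G\times\GG_m$. A reflection $\gamma\in\Gamma$ acts on the restriction of $\mathcal L$ to a mirror as a root of unity. After multiplication by an element of $\GG_m$ of finite order, it becomes a reflection of $\Spec R$.

These reflections generate a finite group $\widehat\Gamma$ that surjects onto $\Gamma$, and $Y=\Proj R^{\widehat\Gamma}$. The affine case provides a group $\widehat G'$ acting on $R^{\widehat\Gamma}$. By property (\ref{m:center}) the image of $\GG_m$ is central in it. So $\widehat G'$ acts on $Y$, with kernel the image of $\GG_m$, and we let $G'$ be the quotient. Passing from the cones to $X$ and $Y$ lowers both ranks by one, and does not change complexities or colors. So $G'$ has the required properties.

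If $X$ is quasi-projective, we apply the projective case to a normal projective $G\Gamma$-equivariant completion $\overline X$ (see \cite{Su74}). The open subset $Y$ of $\overline X/\Gamma$ is $G'$-stable by property (\ref{m:stable}).

In general, \cite{Su74} provides a proper birational $G$-equivariant morphism onto $X$ from a quasi-projective variety. Let $X_1$ be the normalized main component of the fiber product over $X$ of its translates under $\Gamma$. Then $X_1$ is quasi-projective, and $X_1\to X$ is proper, birational and $G\Gamma$-equivariant. The reflections of $X$ in $\Gamma$ are reflections of $X_1$, so we obtain a group $G'$ acting on $X_1/\Gamma$. By Blanchard's lemma (see \cite[Proposition 4.2.1]{BSU13}) this action descends along the proper birational morphism $X_1/\Gamma\to Y$. Exceptional divisors of equivariant birational morphisms are not colors, so all five properties pass from $X_1$ to $X$.
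\end{proof}

\section{Quotients of spherical varieties}\label{s:spherical}

\begin{corollary}\label{cor:classes}
In the setting of Theorem~\ref{thm:main}, suppose that $X$ is spherical (resp.\ horospherical, resp.\ spherical and toroidal) under the action of $G$. Then so is $Y$ under the action of $G'$. In particular, if $X$ is spherical then $\CC(X)^\Gamma$ is purely transcendental over $\CC$.
\end{corollary}
\begin{proof}
The first two cases follow from properties (\ref{m:numbers}) and (\ref{m:derived}), and spherical varieties are rational. Suppose that a color of $Y$ contains a $G'$-orbit. Then some component $D$ of its inverse image contains a $G_\Gamma$-orbit. By property (\ref{m:colors}), the divisor $D$ is a color, stable under the connected center of $G$ and under the remaining simple factors. So $D$ contains a $G$-orbit, and $X$ is not toroidal.
\end{proof}

For complete varieties no group has to be specified in advance.

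\begin{definition}
Let $X$ be a normal complete variety. We denote by $c(X)$ the minimum of $c_G(X)$, and by $r(X)$ the maximum of $\rk G$, over all connected reductive groups $G\subseteq\Aut(X)$.
\end{definition}

So $X$ is spherical for some group if and only if $c(X)=0$, and it is toric if and only if $r(X)=\dim X$.

\begin{theorem}\label{thm:complete}
Let $X\to Y$ be a Galois cover of complete varieties, with group $\Gamma$. Suppose that $\Gamma$ is generated by reflections, which is automatic if $Y$ is smooth and simply connected. Then
\[
c(Y)\leq c(X)\qquad\text{and}\qquad r(Y)\geq r(X).
\]
\end{theorem}
\begin{proof}
Let $\Gamma_r\subseteq\Gamma$ be the subgroup generated by reflections. It contains the inertia groups of all prime divisors, so $X/\Gamma_r\to Y$ is \'etale in codimension one. If $Y$ is smooth and simply connected, purity gives $\Gamma_r=\Gamma$.

Let $L$ be the largest connected linear subgroup of the algebraic group $\Autz(X)$. It is normalized by $\Gamma$, and $L\Gamma$ is a linear algebraic group. By \cite{Mo56}, the group $\Gamma$ lies in a Levi subgroup of $L\Gamma$. Let $G$ be the identity component of that Levi subgroup. Then $\Gamma$ normalizes $G$, and every connected reductive subgroup of $\Aut(X)$ is conjugate to a subgroup of $G$. Hence $c(X)=c_G(X)$ and $r(X)=\rk G$, and Theorem~\ref{thm:main} applies.
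\end{proof}

We recall that an action of $G$ on a normal variety lifts to any finite normal cover that is \'etale in codimension one, after replacing $G$ by a finite cover. Indeed, the cover is \'etale over the smooth locus, a subgroup of finite index of $\pi_1(G)$ acts trivially on a fiber, and the lifted action extends by normalization.

\begin{theorem}\label{thm:towers}
Let $X\to Y$ be a composition of Galois covers and of surjective morphisms with connected fibers, between normal complete varieties. Then there is a Galois cover $Y'\to Y$, \'etale in codimension one, such that $c(Y')\leq c(X)$. In particular, if $X$ is spherical and $Y$ is smooth, then $Y$ is spherical.
\end{theorem}
\begin{proof}
Let $\mathcal S$ be the class of normal complete varieties $Z$ having a Galois cover $Z'\to Z$ with $c(Z')\leq c(X)$. By Theorem~\ref{thm:complete} we may divide $Z'$ by the subgroup generated by reflections. So we may always assume that $Z'\to Z$ is \'etale in codimension one. We have to show that $\mathcal S$ is closed under the two kinds of morphisms $Z\to Z_1$.

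Suppose that $Z\to Z_1$ is a Galois cover, and let $Z''$ be the Galois closure of $Z'\to Z_1$. Its function field is a compositum of extensions of $\CC(Z)$ unramified along all prime divisors of $Z$. So $Z''\to Z'$ is \'etale in codimension one. Hence $c(Z'')\leq c(Z')$, and $Z_1\in\mathcal S$.

Suppose that $Z\to Z_1$ has connected fibers, and let $Z'\to Z_1'\to Z_1$ be the Stein factorization. The group of $Z'\to Z$ acts on $Z_1'$ with quotient $Z_1$. Blanchard's lemma gives $c(Z_1')\leq c(Z')$, so again $Z_1\in\mathcal S$.

Finally, let $X$ be spherical and $Y$ smooth. Then $Y$ is unirational, hence simply connected (see \cite{Se59}). By purity $Y'=Y$.
\end{proof}

\begin{corollary}\label{cor:regular}
Let $X$ be a complete regular embedding, and $X\to Y$ a Galois cover with group $\Gamma$ and $Y$ smooth. Suppose that $\Gamma$ stabilizes the open orbit of $X$, or that $X$ is wonderful. Then $Y$ is a regular embedding under the action of a connected reductive group.
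\end{corollary}
\begin{proof}
Complete regular embeddings are exactly the smooth complete toroidal spherical varieties (see \cite[Proposition 2.2.1]{BB96}). In the first case $\Gamma$ normalizes the connected group of automorphisms stabilizing all boundary divisors, and in the second it normalizes $\Autz(X)$. In each case this group is reductive and $X$ is regular under its action (see \cite[Theorems 4.4.1 and 2.4.2]{Br07} and \cite{Pe15}). Since $Y$ is simply connected, $\Gamma$ is generated by reflections. We conclude by Corollary~\ref{cor:classes}.
\end{proof}

\begin{remark}
The assumption on reflections cannot be dropped, and has a partial converse. Suppose that $X/\Gamma$ is spherical, and let $\Gamma_r\subseteq\Gamma$ be the subgroup generated by reflections. The spherical action lifts to $X/\Gamma_r$, and the lifted action commutes with $\Gamma/\Gamma_r$. The group of equivariant automorphisms of a spherical variety is diagonalizable (see \cite{BP87}). Hence $\Gamma/\Gamma_r$ is abelian.
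\end{remark}

\end{document}
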